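\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The determinant on conic surfaces with small holes]
{The determinant on conic surfaces with small holes, by dominated convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_\epsilon$ be a closed conic surface with holes of radius proportional to
$\epsilon$ cut out at $k$ of its cone points. Sher studied the determinant of the
Dirichlet Laplacian on $M_\epsilon$ as $\epsilon\to0$ by means of a gluing formula and
an analysis of the Neumann jump operator. We give a short proof of the asymptotic
expansion which uses neither. An alternating sum of four heat traces is monotone in
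$\epsilon$, so dominated convergence reduces the problem to one eigenvalue and the
classical determinant of an annulus. For $k=1$ we recover Sher's formula and improve
its error bound. For $k\geq2$ the formula in Sher's preprint is incorrect, as an
explicit example shows, and we prove the corrected one.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected surface of area $V$, smooth except at finitely many
cone points $P_i$. Write $C_{\alpha,a}$ for the cone $\{r<a\}$ with metric
\[dr^2+\alpha^2r^2d\theta^2,\qquad \theta\in S^1=\mathbb R/2\pi\mathbb Z.\]
We suppose that the $P_i$ have disjoint neighborhoods isometric to $C_{\alpha_i,3/2}$,
where $\alpha_i>0$. The value $\alpha_i=1$ is allowed, and $g$ need not be flat
elsewhere. Select $k\geq1$ of the cone points, say $P_1,\dots,P_k$, and numbers
$b_1,\dots,b_k\in(0,1]$. For $0<\epsilon<1$, form $M_\epsilon$ by deleting the set
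$\{r\leq b_i\epsilon\}$ at each selected point. All Laplacians are nonnegative, with
the Dirichlet condition on boundary circles and the Friedrichs condition at cone
points. As usual, $\log\det\Delta=-\zeta'(0)$, where $\zeta$ is formed from the nonzero
eigenvalues. Set
\[\gamma=\frac{2(\alpha_1+\dots+\alpha_k)}{\pi^{k-1}\,\alpha_1\cdots\alpha_k}.\]

The following is the main theorem of Sher \cite{sher}, with a necessary correction
when $k\geq2$.

\begin{theorem}\label{main}
We have
\begin{equation}\label{expansion}
\begin{split}
\log\det\Delta_{M_\epsilon}={}&
\sum_{i=1}^k\frac16\Big(\alpha_i+\frac1{\alpha_i}\Big)\log(b_i\epsilon)
+(k-1)\log\log(1/\epsilon)+\log\det\Delta_M\\
&-\sum_{i=1}^k\log\det\Delta_{C_{\alpha_i,1}}-\log V+\log\gamma+E(\epsilon),
\end{split}
\end{equation}
where $E(\epsilon)\to0$ as $\epsilon\to0$.
\end{theorem}

In place of $\log\gamma$, Theorem 1 of \cite{sher} has\footnote{All references to
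\cite{sher} are to the arXiv version. We have not compared it with the journal text.}
\begin{equation}\label{printed}
(k-1)\log\epsilon+k\log2+\log\beta,\qquad
\beta=\frac1k\sum_{j=1}^k\prod_{i\neq j}b_i.
\end{equation}
For $k=1$ both expressions equal $\log2$. For $k\geq2$ the statement with
(\ref{printed}) is false; Section \ref{examples} gives a counterexample that does not
depend on Theorem \ref{main}. The extra $(k-1)\log\epsilon$ enters in
\cite[Proposition 6]{sher}, where the sum of the logarithms of the lengths of the $k$
circles appears instead of the logarithm of their total length.

For one hole, a supplementary argument makes the error explicit.

\begin{theorem}\label{error}
If $k=1$ and $q=(b_1\epsilon)^{2/\alpha_1}$, then
\[2\sum_{n\geq1}\log(1-q^n)\leq E(\epsilon)\leq2\sum_{n\geq1}\log(1+q^n).\]
In particular, $|E(\epsilon)|\leq4\epsilon^{2/\alpha_1}$ for
$\epsilon\leq2^{-\alpha_1}$.
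\end{theorem}

This implies the bound $6\epsilon^{1/\alpha_1}$ of \cite[Theorem 2]{sher}.

\subsection{Relation to earlier work}
The surfaces $M_\epsilon$ come from the isospectral problem. Osgood, Phillips, and
Sarnak \cite{ops3} proved that isospectral sets of plane domains are compact, by
showing that $-\log\det\Delta$ is proper on a moduli space of flat metrics. Khuri
\cite{kh} used rescalings of $M_\epsilon$ to show that this properness fails in
positive genus. Kim \cite{kim} later obtained compactness there with a different
normalization.

Sher's proof cuts $M$ along $\partial M_\epsilon$ and applies the gluing formula of
Burghelea, Friedlander, and Kappeler \cite{bfk}. This leaves the determinant of a
pseudodifferential operator on the shrinking circles, which is analyzed by a block
decomposition and trace-norm estimates, extending Wentworth's treatment of one smooth
point \cite{w}. The gluing formula is also used in later work on related
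determinants, such as \cite{ka} for conic metrics and \cite{kkn} for multiply
connected plane domains.

Our argument is closer to the older insertion lemma of \cite{ops3}, a heat kernel
comparison which bounds a log-determinant by those of explicit pieces up to $O(1)$; see
also \cite{kh,lu,kim}. The combination of four determinants that we use appears in
Dub\'edat \cite[Proposition 2.1]{du}. For a domain with boundary, he identifies it
with the mass of the Brownian loops \cite{lw} that meet two given sets. Field and
Lawler \cite{fl} found a $\log\log$ divergence for such masses on the sphere with a
small hole. Lemma \ref{cylinder} below is classical (compare \cite{we}), and Lemma
\ref{eigenvalue} is a version of Ozawa's small-hole asymptotics \cite{oz}. What we add
is Proposition \ref{comparison}: once the first eigenvalue of $M_\epsilon$ is divided
out, the ratio of the four determinants tends to exactly $1$. The holes then interact
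only through that eigenvalue, so several holes are no harder than one.

\subsection{Examples}\label{examples}
First let $M$ be the sphere obtained by adding two points to $\mathbb R\times S^1$,
with metric $e^{2\sigma(x)}(dx^2+d\theta^2)$, where $\sigma$ is smooth and
$\sigma(x)=2-|x|$ for $|x|\geq1$. The ends are flat disks with $r=e^{2-|x|}$, so we may
take $k=2$ and $\alpha_1=\alpha_2=1$. Then $M_\epsilon$ corresponds to an $x$-interval
of length $T=4-\log(b_1b_2\epsilon^2)$, and Lemma \ref{cylinder} gives
\[\log\det\Delta_{M_\epsilon}=\log T-\frac T3+c+o(1)
=\frac23\log\epsilon+\frac13\log(b_1b_2)+\log\log(1/\epsilon)+c'+o(1),\]
with $c$ and $c'$ independent of $b_1$ and $b_2$. This is consistent with
(\ref{expansion}). The version with (\ref{printed}) would have the leading term
$\frac53\log\epsilon$ and an additional term $\log(b_1+b_2)$.

Next consider Khuri's family. Here $M$ is flat of genus $p$, all $k$ of its cone points
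are selected, $b_i=1$, and the metric is $\hat g=\epsilon^{-2}g$. Let $\chi=2-2p-k$.
Rescaling adds $\frac13\chi\log\epsilon$ to the log-determinant, and
$\sum\alpha_i=-\chi$ by Gauss--Bonnet. Hence
\[\log\det\Delta_{(M_\epsilon,\hat g)}
=\frac16\Big(\chi+\sum_{i=1}^k\frac1{\alpha_i}\Big)\log\epsilon
+(k-1)\log\log(1/\epsilon)+\text{const}+o(1).\]
These are the divergent terms stated in \cite[Proposition 3]{sher}, so the conclusions
drawn from them there remain valid. In the constant term, $k\log 2$ should be
$\log\gamma$.

\subsection{Organization}
Theorem \ref{main} is proved in two steps. Section \ref{heat} compares $M_\epsilon$ with
a union of annuli, and Section \ref{pieces} evaluates the two quantities in the
comparison that depend on $\epsilon$. Apart from textbook facts, we quote the
short-time heat trace expansion, the determinant of a flat torus, and the
Polyakov--Alvarez formula on a smooth cylinder. Section \ref{onehole} proves Theorem
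\ref{error} and is not needed for Theorem \ref{main}.

\section{Heat trace comparison}\label{heat}

In this section we delete the cone points from $M$. For an open set $\Omega\subset M$,
the operator $\Delta_\Omega$ is then the Friedrichs extension of the Laplacian on
$C_c^\infty(\Omega)$. Denote its eigenvalues by
$\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$, its heat kernel by $p_t^\Omega$, and
its heat trace by $Z_\Omega(t)$. Thus $0=\lambda_1(M)<\lambda_2(M)$. Put
\[U=\bigcup_{i=1}^kC_{\alpha_i,1},\qquad A_\epsilon=U\cap M_\epsilon,\qquad
\mu_\epsilon=\lambda_1(M_\epsilon),\]
so that $A_\epsilon$ consists of the $k$ annuli $\{b_i\epsilon<r<1\}$.

As $\epsilon\downarrow0$, the spaces $C_c^\infty(M_\epsilon)$ and
$C_c^\infty(A_\epsilon)$ increase to $C_c^\infty(M)$ and $C_c^\infty(U)$. By the min-max
principle, for each $j$,
\begin{equation}\label{minmax}
\lambda_j(M_\epsilon)\downarrow\lambda_j(M),\qquad
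\lambda_j(A_\epsilon)\downarrow\lambda_j(U).
\end{equation}
We also recall the expansion of McKean--Singer \cite{ms} and Cheeger \cite{ch}. If
$\Omega$ is one of $M$, $M_\epsilon$, $U$, $A_\epsilon$, then as $t\to0$,
\begin{equation}\label{short}
Z_\Omega(t)=\frac{|\Omega|}{4\pi t}-\frac{|\partial\Omega|}{8\sqrt{\pi t}}
+\frac1{12\pi}\Big(\int_\Omega K+\int_{\partial\Omega}\kappa\Big)
+\frac1{12}\sum_i\Big(\frac1{\alpha_i}-\alpha_i\Big)+O(t^{1/2}).
\end{equation}
Here $K$ and $\kappa$ are the Gaussian and geodesic curvatures, and the sum is over the
cone points of $\Omega$. We need no uniformity in $\epsilon$ in (\ref{short}), because of
the following inequality.

\begin{lemma}\label{paths}
For open sets $X,Y\subset M$ we have $Z_X+Z_Y\leq Z_{X\cup Y}+Z_{X\cap Y}$.
\end{lemma}

\begin{proof}
The function $p_t^\Omega(z,\cdot)$, extended by zero, is the density at time $t$ of
Brownian motion started at $z$ and killed on leaving $\Omega$ \cite[Chapter 4]{hsu}. A
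path that stays in $X$ or stays in $Y$ stays in $X\cup Y$, and a path that does both
stays in $X\cap Y$. Therefore
\[p_t^X(z,z')+p_t^Y(z,z')\leq p_t^{X\cup Y}(z,z')+p_t^{X\cap Y}(z,z')\]
for almost every $z'$. Each term either is continuous near $z'=z$ or vanishes
identically, so the inequality holds at $z'=z$. Now integrate over $z$.
\end{proof}

\begin{proposition}\label{comparison}
As $\epsilon\to0$,
\[\frac{\det\Delta_{M_\epsilon}\,\det\Delta_U}
{\mu_\epsilon\,\det\Delta_M\,\det\Delta_{A_\epsilon}}\longrightarrow1.\]
\end{proposition}

\begin{proof}
Let
\[h_\epsilon=Z_M-Z_{M_\epsilon}-Z_U+Z_{A_\epsilon},\qquad
f_\epsilon(t)=h_\epsilon(t)-(1-e^{-t\mu_\epsilon}).\]
In $h_\epsilon$, each region, boundary circle, and cone point occurs equally often with
each sign. The explicit terms of (\ref{short}) therefore cancel, and $h_\epsilon$ and
$f_\epsilon$ are $O(t^{1/2})$ as $t\to0$, for fixed $\epsilon$. In terms of eigenvalues,
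\begin{equation}\label{sums}
f_\epsilon(t)=\sum_{j\geq2}\big(e^{-t\lambda_j(M)}-e^{-t\lambda_j(M_\epsilon)}\big)
-\sum_{j\geq1}\big(e^{-t\lambda_j(U)}-e^{-t\lambda_j(A_\epsilon)}\big).
\end{equation}
This decays exponentially as $t\to\infty$, and for $\operatorname{Re}s>1$ it gives
\[\zeta_M(s)-\zeta_{M_\epsilon}(s)+\mu_\epsilon^{-s}-\zeta_U(s)+\zeta_{A_\epsilon}(s)
=\frac1{\Gamma(s)}\int_0^\infty f_\epsilon(t)\,t^{s-1}\,dt.\]
The integral is holomorphic for $\operatorname{Re}s>-1/2$, and $1/\Gamma(s)=s+O(s^2)$.
Differentiating at $s=0$, we get
\begin{equation}\label{exact}
\log\frac{\det\Delta_{M_\epsilon}\,\det\Delta_U}
{\mu_\epsilon\,\det\Delta_M\,\det\Delta_{A_\epsilon}}
=\int_0^\infty f_\epsilon(t)\,\frac{dt}t.
\end{equation}

By (\ref{minmax}) and (\ref{sums}), $f_\epsilon(t)\to0$ for each $t>0$, and
$|f_\epsilon|\leq(Z_M-1)+Z_U$. This bound is integrable against $dt/t$ on
$[1,\infty)$. For small $t$, apply Lemma \ref{paths} to the pair $(M_\epsilon,U)$ and to
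the pair $(M_\delta,A_\epsilon)$, where $\epsilon\leq\delta<1$. The second pair has union
$M_\epsilon$ and intersection $A_\delta$, so the two inequalities say that
\begin{equation}\label{monotone}
0\leq h_\epsilon\leq h_\delta.
\end{equation}
Thus $|f_\epsilon(t)|\leq h_{1/2}(t)+t\mu_{1/2}$ for all $\epsilon\leq1/2$, and this bound
is integrable against $dt/t$ on $(0,1]$. By dominated convergence, (\ref{exact}) tends
to zero.
\end{proof}

\section{The annuli and the first eigenvalue}\label{pieces}

It remains to evaluate $\det\Delta_{A_\epsilon}$ and $\mu_\epsilon$. The substitution
$r=e^{-\alpha_ix}$ identifies the $i$th annulus with the cylinder $(0,T_i)\times S^1$,
where
\[T_i=\frac1{\alpha_i}\log\frac1{b_i\epsilon},\qquad
g=\alpha_i^2e^{-2\alpha_ix}(dx^2+d\theta^2).\]
The edge of the hole is the circle $x=T_i$. The Dirichlet energy of a function $u$ on
the annulus is $\iint(|u_x|^2+|u_\theta|^2)\,dx\,d\theta$.

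\subsection{The determinant of an annulus}

\begin{lemma}\label{cylinder}
For a smooth metric $e^{2\sigma(x)}(dx^2+d\theta^2)$ on $[0,T]\times S^1$,
\[\log\det\Delta=\log\frac T\pi-\frac16\int_0^T\big(1+\sigma'(x)^2\big)\,dx
-\frac{\sigma'(T)-\sigma'(0)}2+2\sum_{n\geq1}\log(1-e^{-2nT}).\]
\end{lemma}

\begin{proof}
Suppose first that $\sigma=0$. The eigenvalues are $(\pi m/T)^2+n^2$ with $m\geq1$ and
$n\in\mathbb Z$. Allowing all $m\in\mathbb Z$ gives the spectrum of a flat torus of area
$4\pi T$ and modulus $\tau=iT/\pi$. By the Kronecker limit formula (see \cite{ops1}),
this torus has determinant
\[\text{Area}\cdot\operatorname{Im}\tau\cdot|\eta(\tau)|^4
=4T^2e^{-T/3}\prod_{n\geq1}(1-e^{-2nT})^4.\]
The eigenvalues with $m=0$ are those of $S^1$ and contribute the factor $(2\pi)^2$. The
others contribute $(\det\Delta)^2$. This proves the case $\sigma=0$.

For a flat background metric with geodesic boundary, the Polyakov--Alvarez formula
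\cite{al,ops1} says that multiplying the metric by $e^{2\sigma}$ adds
\[-\frac1{12\pi}\int|\nabla\sigma|^2-\frac1{4\pi}\int_{\partial}\partial_\nu\sigma\]
to $\log\det\Delta$, where $\nu$ is the outward normal. This gives the general case.
\end{proof}

On the $i$th annulus $\sigma'=-\alpha_i$, so
\begin{equation}\label{annuli}
\log\det\Delta_{A_\epsilon}=\sum_{i=1}^k\Big[\log\frac{T_i}\pi
+\frac16\Big(\alpha_i+\frac1{\alpha_i}\Big)\log(b_i\epsilon)
+2\sum_{n\geq1}\log(1-e^{-2nT_i})\Big].
\end{equation}

\subsection{The first eigenvalue}

\begin{lemma}\label{eigenvalue}
As $\epsilon\to0$, we have
$\displaystyle\mu_\epsilon\sim\frac{2\pi}V\sum_{i=1}^k\frac1{T_i}$.
\end{lemma}

\begin{proof}
The function equal to $1-x/T_i$ on the $i$th annulus and to $1$ outside $U$ has energy
$\sum2\pi/T_i$, and its squared $L^2$ norm tends to $V$. This gives the upper bound.

For the lower bound, let $u\geq0$ be the first eigenfunction of $M_\epsilon$, extended by
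zero to $M$ and normalized by $\|u\|^2=V$. Its energy is $V\mu_\epsilon\to0$. Its mean
$\bar u$ satisfies
\[V(1-\bar u^2)=\|u-\bar u\|^2\leq V\mu_\epsilon/\lambda_2(M)\to0.\]
So $u\to1$ in $H^1(M)$. By the trace theorem, $u\to1$ in $L^2$ on each of the fixed
circles $x=0$. Since $u$ vanishes at $x=T_i$, the Cauchy--Schwarz inequality in $x$
gives, on the $i$th annulus,
\[\iint u_x^2\,dx\,d\theta\geq\frac1{T_i}\int_{S^1}u(0,\theta)^2\,d\theta
=\frac{2\pi+o(1)}{T_i}.\]
The sum over $i$ of the left sides is at most $V\mu_\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{comparison} and (\ref{annuli}),
\[\log\frac{\det\Delta_{M_\epsilon}\det\Delta_U}{\det\Delta_M}
=\sum_{i=1}^k\frac16\Big(\alpha_i+\frac1{\alpha_i}\Big)\log(b_i\epsilon)
+\log\Big(\mu_\epsilon\prod_{i=1}^k\frac{T_i}\pi\Big)+o(1).\]
Write $L=\log(1/\epsilon)$. Then $T_i\sim L/\alpha_i$, so Lemma \ref{eigenvalue} gives
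\[\mu_\epsilon\prod_{i=1}^k\frac{T_i}\pi\sim
\frac{2\pi\sum\alpha_i}{VL}\cdot\frac{L^k}{\pi^k\prod\alpha_i}
=\frac{\gamma L^{k-1}}V.\]
Since $\det\Delta_U=\prod\det\Delta_{C_{\alpha_i,1}}$, this proves the theorem.\qed

\medskip
The formula also holds if the neighborhoods $C_{\alpha_i,3/2}$ overlap. In that case,
build $U$ from cones of a small radius $a$. By scaling and (\ref{short}),
$\log\det\Delta_{C_{\alpha,a}}=\log\det\Delta_{C_{\alpha,1}}
-\frac16(\alpha+\alpha^{-1})\log a$, and $a$ cancels from the result.

\section{The error for one hole}\label{onehole}

We prove Theorem \ref{error} by varying the radius of the hole. Let $k=1$, and use
$T=T_1$ as the parameter in place of $\epsilon$, so that $q=e^{-2T}$. Put
\[D(T)=E(\epsilon)-2\sum_{n\geq1}\log(1-q^n).\]
By Theorem \ref{main}, $D(T)\to0$ as $T\to\infty$. By (\ref{annuli}), $D(T)$ differs by a
constant from $\log\det\Delta_{M_\epsilon}-\log\det\Delta_{A_\epsilon}+\log T$. Subtract
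the identities (\ref{exact}) at $T$ and at $T'>T$. The terms involving the first
eigenvalue cancel by Frullani's integral, and we obtain
\begin{equation}\label{increment}
D(T)-D(T')=\int_0^\infty(h_T-h_{T'})\,\frac{dt}t-\log\frac{T'}T.
\end{equation}

On both $M_\epsilon$ and $A_\epsilon$, the eigenvalues and orthonormal eigenfunctions
$\phi_j$ can locally be chosen to depend analytically on $T$ \cite[Chapter VII]{kato}.
Hadamard's variational formula reads
$d\lambda_j/dT=-\int_{S^1}(\partial_x\phi_j)^2(T,\theta)\,d\theta$. The cone points play no
role here, since the deformation can be supported away from them. These derivatives
all have the same sign, so they may be summed and integrated term by term. Thus
$h_T(t)$ is locally absolutely continuous in $T$, with
\[-\partial_Th_T(t)=t\int_{S^1}\partial_x\partial_{x'}w_t(z,z')\Big|_{z=z'=(T,\theta)}d\theta,
\qquad w_t=p_t^{M_\epsilon}-p_t^{A_\epsilon}.\]
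In each space variable, $w_t$ solves the heat equation near the circle $x=T$ with zero
initial and boundary data. By local parabolic regularity it is smooth there, up to
the circle and up to $t=0$. It decays exponentially with all its derivatives as
$t\to\infty$. So the difference of the two Green's functions, $W=\int_0^\infty w_t\,dt$, is
smooth up to the circle and may be differentiated under the integral sign. Since
$-\partial_Th_T\geq0$ by (\ref{monotone}), Tonelli's theorem applies in
(\ref{increment}). It shows that $D$ is locally absolutely continuous, with
\begin{equation}\label{derivative}
-D'(T)=\int_{S^1}\partial_x\partial_{x'}W(z,z')\Big|_{z=z'=(T,\theta)}d\theta-\frac1T.
\end{equation}

For a function $f$ on the circle $x=T$, let $\Lambda f$ be the $x$-derivative on that
circle of the finite-energy harmonic extension of $f$ to $M_\epsilon$. Define
$\Lambda_0f$ in the same way, using the harmonic extension to $A_\epsilon$ that vanishes
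at $x=0$. In each case the Poisson kernel is $-\partial_{x'}$ of the Green's function.
Hence $\Lambda_0-\Lambda$ has the smooth kernel $\partial_x\partial_{x'}W$, and the integral
in (\ref{derivative}) is $\Tr(\Lambda_0-\Lambda)$.

We compute this trace in the basis $e_n=e^{in\theta}/\sqrt{2\pi}$. Since $\Lambda e_0=0$ and
$\Lambda_0e_0=e_0/T$, the term $n=0$ cancels the $1/T$ in (\ref{derivative}). For
$n\neq0$ we have $\Lambda_0e_n=(n\coth nT)e_n$, while $\langle\Lambda e_n,e_n\rangle$ is the
least energy of a function on $M_\epsilon$ with boundary values $e_n$. It follows that
\[n\tanh nT\leq\langle\Lambda e_n,e_n\rangle\leq n\coth nT.\]
Indeed, the left side is the least energy on the annulus alone, with no condition at
$x=0$. The right side is the least energy among functions that vanish outside the
annulus. Therefore
\[0\leq-D'(T)\leq2\sum_{n\geq1}n(\coth nT-\tanh nT)
=-\frac d{dT}\,2\sum_{n\geq1}\log\coth nT.\]
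Integrating from $T$ to $\infty$ gives
\[0\leq D(T)\leq2\sum_{n\geq1}\log\frac{1+q^n}{1-q^n},\]
which is the first claim of Theorem \ref{error}. It implies
$|E(\epsilon)|\leq2q/(1-q)^2$. If $\epsilon\leq2^{-\alpha_1}$, then $q\leq1/4$, and so
$|E(\epsilon)|\leq4q\leq4\epsilon^{2/\alpha_1}$.\qed

\end{document}
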